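\documentclass[oneside,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\gX}{\mathbf{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oG}{\overline{\Gamma}_n(d)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\begin{document}
\title[Empirical processes over weak VC-major classes]{A short proof of Baraud's bounds
for empirical processes over weak VC-major classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraud established two explicit bounds on the expected supremum of an empirical process
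indexed by bounded functions with small second moments. We prove both, in their original
generality and with constants that are no larger, using Sauer's lemma and elementary
inequalities. Haussler's packing theorem, the chaining along nets and the entropy integral
are replaced by a doubling inequality for a single exponential moment.
\end{abstract}

\maketitle

\section{Introduction}
Many risk bounds in statistics come down to estimating the expectation of
\[
Z(\FF)=\sup_{f\in\FF}\Bigl|\sum_{i=1}^{n}\bigl(f(X_i)-\E[f(X_i)]\bigr)\Bigr|,
\]
where $X_1,\ldots,X_n$ are independent and the functions in $\FF$ take values in $[0,1]$
and have average second moment at most $\sigma^2$. \citet{Ba} gave two explicit bounds which
depend on $\FF$ only through $\sigma$ and the level sets $\{f>u\}$. If, for each $u$, these
sets form a VC-class of dimension at most $d$, and if $\sigma$ is not too small, the bounds
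are of respective orders
\[
\sigma\log(e/\sigma)\sqrt{nd\log n}\qquad\text{and}\qquad\sigma\log^{3/2}(e/\sigma)\sqrt{nd}.
\]

Each is obtained by integrating over $u$ an inequality for classes of sets. For the first,
Baraud follows Lemma~6.4 of \citet{Ma} and combines two symmetrizations with a maximal
inequality and the resolution of a quadratic inequality. Most of the work goes into the
second, which contains the sharp order $\sqrt{nd}$ for VC-classes. The proofs of this order
that we know of first bound covering numbers, as in \citet{Du} or \citet{Ha}, and then use
chaining: see Section~8.3 of \citet{Ve}, Theorem~13.7 of \citet{BLM} for sets of small
probability, and \citet{Zo} for a recent extension. The short proof of Haussler's theorem by
\citet{KZ} simplifies the first of these two stages only. Baraud quotes Haussler's theorem,
chains along a sequence of random nets, estimates the entropy integral and its derivative,
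and removes the random radius by a concavity argument.

Our purpose is to give a shorter route. For a family $\EE$ of subsets of $\{1,\ldots,n\}$
with dimension at most $d$ and independent random signs $\eps_i$, we consider
\[
W(s)=\max_{B\subset\{1,\ldots,n\}}\E\max_{A\in\EE}
\exp\Bigl(s\sum_{i\in A}\eps_i-s\sum_{i\in B}\eps_i-s^2|A\Delta B|\Bigr).
\]
Averaging over a suitable probability on $\EE$ and applying the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq-doubling}
W(s)\le\Bigl(\frac{3ens^2}{d}\Bigr)^{d}\sqrt{W(2s)}\qquad\text{for }s\ge\sqrt{d/n}.
\end{equation}
Since $W$ is bounded, this forces $W(s)\le(12ens^2/d)^{2d}$, and one choice of $s$ yields the
second bound for sets. Like chaining, \eqref{eq-doubling} compares consecutive scales, but
it calls for no net, no covering number and no sum over scales. For the first bound, whose
original proof is already short, the gain is more modest: one symmetrization suffices, no
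quadratic inequality arises, and the remainder term is halved.

We have not met \eqref{eq-doubling} elsewhere, but the tools around it are borrowed. The
passage from sets to functions is Baraud's, and integration over level sets already appears
in Chapter~7 of \citet{Va}. Rademacher processes with an offset are due to \citet{LRS}, from
whom Lemma~\ref{lem-finite} is taken, and Lemma~\ref{lem-sym} is a two-sided form of the
shifted symmetrization of \citet{ZH}. The latter authors control offset processes on
VC-classes through local packing numbers, and the order of magnitude in Lemma~\ref{lem-vc} is
that of the risk bounds of \citet{MN}. The function $W$ is a Rademacher analogue of the
Wills functional \citep{Vi,Mo}. Our probability on $\EE$ is an equilibrium measure in the
sense of potential theory, or a distribution of maximum diversity in that of \citet{LM}. Its
energy is estimated with the idea, due to \citet{Du}, of applying Sauer's lemma to a random
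subsample.

Section~\ref{sect-main} states the two theorems and Section~\ref{sect-proofs} proves them.
Section~\ref{sect-add}, on which they do not depend, derives a sharper variant of the first
bound. We write $|A|$ for the cardinality of $A$, $A\Delta B$ for the symmetric difference,
and $\vee$, $\wedge$ for the maximum and the minimum. All classes are non-empty, and finite
sets are regarded as countable.

\section{The setting and the main results}\label{sect-main}
Let $\gX=(X_1,\ldots,X_n)$ have independent, not necessarily identically distributed,
components in a measurable space $\X$. Let $\eps_1,\ldots,\eps_n$ be independent uniform
signs, independent of $\gX$. For a measurable $f:\X\to[0,1]$ put
\[
S(f)=\sum_{i=1}^nf(X_i),\qquad m(f)=\E[S(f)],\qquad\overline S(f)=\sum_{i=1}^n\eps_if(X_i).
\]
For a class $\FF$ of such functions, $Z(\FF)=\sup_{\FF}|S-m|$, and we set
$\overline Z(\FF)=\sup_{\FF}|\overline S|$. As in \citet{Ba}, the expectations of these two
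variables are defined as suprema over the countable subclasses of $\FF$. We use
symmetrization in the following form, proved in Section~\ref{ssect-sym}.

\begin{lem}\label{lem-sym}
Let $\GG$ be a countable class of measurable functions with values in $[0,1]$, let
$\theta\ge0$ and $M(\theta)=\E\sup_{\GG}\bigl[|\overline S|-\theta S\bigr]$. Then
\begin{equation}\label{eq-sym}
\E\sup_{\GG}\bigl[(1-\theta)|S-m|-2\theta m\bigr]\le2M(\theta).
\end{equation}
\end{lem}
The case $\theta=0$ is the usual inequality $\E[Z(\GG)]\le2\E[\overline Z(\GG)]$.

\subsection{Basic definitions}
\begin{defi}
A class of sets $\CC$ has dimension at most $d$ if $|\{C\cap I,\ C\in\CC\}|<2^{|I|}$ for
every finite set $I$ with more than $d$ elements. A class $\FF$ of functions is weak
VC-major with dimension at most $d$ if, for each $u\in\R$, the class
$\{\{f>u\},\ f\in\FF\}$ has dimension at most $d$.
\end{defi}
The only result we quote is the lemma of \citet{Sa}: \emph{if $\CC$ has dimension at most
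$d$ and $I$ is finite, then $|\{C\cap I,\ C\in\CC\}|$ does not exceed the number of subsets
of $I$ with at most $d$ elements.}

If a class $\CC$ of subsets of $\X$ has dimension at most $d$, so does the family
$\{\{i,\ X_i\in C\},\ C\in\CC\}$ of subsets of $\{1,\ldots,n\}$. Indeed, if this family cuts
out all the subsets of $I$, the points $X_i$, $i\in I$, are distinct and $\CC$ cuts out all
the subsets of $\{X_i,\ i\in I\}$.

\subsection{The main results}
From now on $\FF$ is a class of measurable functions from $\X$ to $[0,1]$ and
\[
\sigma^2=\sup_{f\in\FF}\frac1n\sum_{i=1}^n\E[f^2(X_i)].
\]
We assume $\sigma>0$, since otherwise $\E[Z(\FF)]=\E[\overline Z(\FF)]=0$. For $u\in(0,1)$
let
\[
\EE_u(\gX)=\bigl\{\{i,\ f(X_i)>u\},\ f\in\FF\bigr\},\qquad
\Gamma_u=\E\bigl[\log(2|\EE_u(\gX)|)\bigr].
\]
(Should measurability fail, this expectation and the integrals in \eqref{eq-th1} may be read
as inner or as outer ones.) If $\FF$ is weak VC-major with dimension at most $d$, Sauer's
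lemma gives
\begin{equation}\label{eq-gamma}
\Gamma_u\le\oG=\log\Bigl[2\sum_{j=0}^{d\wedge n}\binom nj\Bigr].
\end{equation}

\begin{thm}\label{thm-1}
For every class $\FF$ as above,
\begin{equation}\label{eq-th1}
\E[Z(\FF)]\le2\sqrt{2n}\,\sigma\Bigl[\frac1\sigma\int_0^\sigma\sqrt{\Gamma_u}\,du
+\int_\sigma^1\frac{\sqrt{\Gamma_u}}{u}\,du\Bigr]+4\int_0^1\Gamma_u\,du.
\end{equation}
When $\FF$ is weak VC-major with dimension at most $d$, it follows that
\begin{equation}\label{eq-th1b}
\E[Z(\FF)]\le2\sigma\log(e/\sigma)\sqrt{2n\oG}+4\oG.
\end{equation}
\end{thm}
This is Theorem~1 of \citet{Ba}, with $4$ in place of $8$ in the last terms. His Theorem~2,
which comes next, involves
\[
\overline H(x)=x\sqrt{d\,[5+\log(1/x)]}\quad\text{for }x\in(0,1]
\qquad\text{and}\qquad a=\Bigl(32\sqrt{\oG/n}\Bigr)\wedge1.
\]

\begin{thm}\label{thm-2}
Let $\FF$ be weak VC-major with dimension at most $d$, where $d\ge1$. Then
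\[
\E[Z(\FF)]\le2\E[\overline Z(\FF)]\le10\sqrt n\,B(\sigma),\qquad
B(\sigma)=\overline H\Bigl[\sigma\log\frac1{\sigma\vee a}+(\sigma\vee a)\Bigr].
\]
\end{thm}

The offset in Lemma~\ref{lem-sym} also lets us move the logarithm in \eqref{eq-th1b} under
the square root, much as in the relative deviation bounds of \citet{Va}.

\begin{prop}\label{prop-sqrt}
If $\FF$ is weak VC-major with dimension at most $d$, then
\[
\E[Z(\FF)]\le2\sigma\sqrt{2n\oG\log(e/\sigma)}+4\oG.
\]
\end{prop}

\section{Proofs of Theorems~\ref{thm-1} and~\ref{thm-2}}\label{sect-proofs}

\subsection{Proof of Lemma~\ref{lem-sym}}\label{ssect-sym}
Define $S'$ and $\overline S'$ from an independent copy $\gX'$ of $\gX$, with the same
signs. As $S+m\le|S-m|+2m$ and $m=\E[S'\mid\gX]$, the left-hand side of \eqref{eq-sym} is at
most
\[
\E\sup_{\GG}\bigl[|S-m|-\theta(S+m)\bigr]\le\E\sup_{\GG}\bigl[|S-S'|-\theta(S+S')\bigr]
\]
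by Jensen's inequality. Exchanging $X_i$ and $X_i'$ whenever $\eps_i=-1$ preserves the law
of $(\gX,\gX')$, leaves $S+S'$ unchanged and turns $S-S'$ into $\overline S-\overline S'$.
By the triangle inequality, the last expectation is therefore at most $2M(\theta)$.\qed

\subsection{The case of indicator functions}
For $A\subset\{1,\ldots,n\}$ write $\eps(A)=\sum_{i\in A}\eps_i$. Since
$\cosh t\le e^{t^2/2}$,
\begin{equation}\label{eq-cosh}
\E\exp\bigl[2s(\eps(A)-\eps(B))-2s^2|A\Delta B|\bigr]\le1\qquad\text{for all }A,B\text{ and }s.
\end{equation}
Given a deterministic family $\EE$ of subsets of $\{1,\ldots,n\}$ and $\theta>0$, let
\[
\Phi(\theta)=\E\max_{A\in\EE}\bigl[|\eps(A)|-\theta|A|\bigr].
\]
Jensen's inequality and the symmetry of the signs show that, for $s>0$,
\begin{equation}\label{eq-jensen}
e^{s\Phi(\theta)}\le2\,\E\max_{A\in\EE}\exp\bigl[s\eps(A)-s\theta|A|\bigr].
\end{equation}

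\begin{lem}\label{lem-finite}
For all $\theta>0$, $\Phi(\theta)\le\log(2|\EE|)/(2\theta)$.
\end{lem}
\begin{proof}
Take $s=2\theta$ in \eqref{eq-jensen} and bound the maximum by the sum. Each term has
expectation at most $1$ by \eqref{eq-cosh} with $B=\varnothing$.
\end{proof}

In the next two propositions, $\CC$ is a countable class of measurable subsets of $\X$,
$\GG=\{\ind_C,\ C\in\CC\}$, and $v\in(0,1]$ is such that $m\le nv^2$ on $\GG$. Conditioning
on $\gX$ shows that $M(\theta)$ is the expectation of the quantity $\Phi(\theta)$ attached
to the family $\EE(\gX)=\{\{i,\ X_i\in C\},\ C\in\CC\}$.

\begin{prop}\label{prop-set1}
With $\Gamma=\E[\log(2|\EE(\gX)|)]$, we have $\E[Z(\GG)]\le2v\sqrt{2n\Gamma}+4\Gamma$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-finite}, $2M(\theta)\le\Gamma/\theta$. For $x>0$, take $\theta=1/(x+2)$ in
\eqref{eq-sym} and divide by $1-\theta$. Since $\theta/(1-\theta)\le1/x$, we get
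\begin{equation}\label{eq-linear}
\E\sup_{\GG}\Bigl[|S-m|-\frac{2m}x\Bigr]\le\frac{(x+2)^2}{x+1}\,\Gamma\le(x+4)\Gamma.
\end{equation}
Hence $\E[Z(\GG)]\le2nv^2/x+(x+4)\Gamma$, and we choose $x=v\sqrt{2n/\Gamma}$.
\end{proof}

This is all that Theorem~\ref{thm-1} requires. For Theorem~\ref{thm-2} we replace
Lemma~\ref{lem-finite} by the following estimate, in which $n$ enters only through
$n\theta^2$.

\begin{lem}\label{lem-vc}
If $\EE$ has dimension at most $d$, with $d\ge1$, and $\theta\ge\sqrt{d/n}$, then
\[
\Phi(\theta)\le\frac{2d}{\theta}\log\frac{e^4n\theta^2}{d}.
\]
\end{lem}
\begin{proof}
\emph{Step 1: a probability on $\EE$.} We claim that for each $\lambda\ge d/n$ there is a
probability $\mu$ on $\EE$ such that
\begin{equation}\label{eq-mu}
\sum_{D\in\EE}\mu(D)\,e^{-\lambda|A\Delta D|}\ge\Bigl(\frac{en\lambda}{d}\Bigr)^{-d}
\qquad\text{for all }A\in\EE.
\end{equation}
Let $\mu$ minimise $Q(\mu)=\sum_{A,D\in\EE}\mu(A)\mu(D)e^{-\lambda|A\Delta D|}$ over the
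probabilities on the finite set $\EE$. The derivative of $t\mapsto Q((1-t)\mu+t\delta_A)$ at
$0$ is nonnegative, which says that the left-hand side of \eqref{eq-mu} is at least
$Q(\mu)$.

Let $I$ contain each index of $\{1,\ldots,n\}$ independently with probability
$p=1-e^{-\lambda}\le\lambda$, so that $e^{-\lambda|A\Delta D|}=\P(A\cap I=D\cap I)$. Then
$Q(\mu)$ is the probability that two independent draws from $\mu$ have the same trace on
$I$. Given $I$, this has probability at least $1/N$ by the Cauchy--Schwarz inequality, where
$N=|\{A\cap I,\ A\in\EE\}|$. Thus $Q(\mu)\ge\E[1/N]\ge1/\E[N]$, and \eqref{eq-mu} follows
from Sauer's lemma and $n\lambda\ge d$:
\[
\E[N]\le\sum_{j=0}^d\binom njp^j\le\sum_{j=0}^d\frac{(n\lambda)^j}{j!}
\le\Bigl(\frac{n\lambda}d\Bigr)^d\sum_{j=0}^d\frac{d^j}{j!}\le\Bigl(\frac{en\lambda}d\Bigr)^d.
\]

\emph{Step 2: the doubling inequality.} Set
\[
L_s(A,B)=\exp\bigl[s(\eps(A)-\eps(B))-s^2|A\Delta B|\bigr],\qquad
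W(s)=\max_{B}\,\E\max_{A\in\EE}L_s(A,B),
\]
where $B$ runs over all subsets of $\{1,\ldots,n\}$. By \eqref{eq-cosh},
$\E[L_s(A,B)^2]\le1$, and in particular $W\le|\EE|$. For all $A,B,D$,
\[
L_s(A,B)\,e^{-3s^2|A\Delta D|}\le L_s(D,B)\sqrt{L_{2s}(A,D)},
\]
because after taking logarithms the signs cancel and what remains is
$|D\Delta B|\le|A\Delta B|+|A\Delta D|$. Let $s\ge\sqrt{d/n}$ and average over $D$ with the
probability $\mu$ given by Step~1 for $\lambda=3s^2$. Maximising over $A$, we obtain
\[
\max_{A\in\EE}L_s(A,B)\le\Bigl(\frac{3ens^2}d\Bigr)^d
\sum_{D\in\EE}\mu(D)\,L_s(D,B)\sqrt{\max_{A\in\EE}L_{2s}(A,D)}.
\]
By the Cauchy--Schwarz inequality, the factor multiplying $\mu(D)$ has expectation at most
$\sqrt{W(2s)}$. This proves \eqref{eq-doubling}.

\emph{Step 3: conclusion.} In terms of $w(s)=W(s)(12ens^2/d)^{-2d}$, inequality
\eqref{eq-doubling} reads $w(s)\le\sqrt{w(2s)}$. The supremum of $w$ over
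$[\sqrt{d/n},+\infty)$ is finite and does not exceed its own square root, so it is at most
$1$. Taking $s=\theta$ in \eqref{eq-jensen} and $B=\varnothing$ in the definition of $W$, we
get
\[
e^{\theta\Phi(\theta)}\le2W(\theta)\le2\Bigl(\frac{12en\theta^2}d\Bigr)^{2d}
\le\Bigl(\frac{e^4n\theta^2}d\Bigr)^{2d},
\]
since $d\ge1$ and $12\sqrt2<e^3$.
\end{proof}

\begin{prop}\label{prop-set2}
If $\CC$ has dimension at most $d$, with $d\ge1$, and $a\le v\le1$, then
$\E[\overline Z(\GG)]\le5\sqrt n\,\overline H(v)$.
\end{prop}
\begin{proof}
Let $\ell=5+\log(1/v)$ and $\theta=(2/v)\sqrt{d\ell/n}$, so that $\theta\ge\sqrt{d/n}$. As
$\log y\le y$ and $e^6>400$,
\[
\log(e^4n\theta^2/d)=2\ell+\log(4e^{-6}\ell)\le2.01\,\ell,
\]
and Lemma~\ref{lem-vc} gives
\[
R:=M(\theta)+\theta nv^2\le(2.01+2)\,v\sqrt{nd\ell}=4.01\sqrt n\,\overline H(v).
\]
Moreover $\E[\overline Z(\GG)]\le M(\theta)+\theta\,\E[\sup_{\GG}S]$. If $v=1$, this is at
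most $R$ because $S\le n$, and we are done.

If $v<1$, the condition $a\le v$ yields $n>nv^2\ge1024\,\oG\ge512\,(d\wedge n)$, where we
used $\oG\ge(d\wedge n)\log2$. Hence $d<n$ and $\log(n/d)\ge\log(512/v^2)\ge\ell$. It
follows that
\[
d\ell\le d\log(n/d)\le\log\binom nd\le\oG\le nv^2/1024,
\]
that is, $\theta\le1/16$. Now $\sup_{\GG}S\le nv^2+Z(\GG)$, while
$(1-\theta)\E[Z(\GG)]\le2R$ by \eqref{eq-sym}. Therefore
\[
\E[\overline Z(\GG)]\le R+\frac{2\theta}{1-\theta}R\le\frac{17}{15}R
\le5\sqrt n\,\overline H(v).\qedhere
\]
\end{proof}

\subsection{Completion of the proofs}\label{ssect-end}
Passing to a subclass does not increase $\Gamma_u$ or the dimension, and $\sigma^2$ will
only serve as an upper bound on the average second moments. We may thus take $\FF$
countable, which makes all the quantities below measurable. For $u\in(0,1)$ let
$\GG_u=\{\ind_{f>u},\ f\in\FF\}$ and $v_u=1\wedge(\sigma/u)$. Markov's inequality shows that
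$m\le nv_u^2$ on $\GG_u$. Since $f=\int_0^1\ind_{f>u}\,du$,
\[
\E[Z(\FF)]\le\int_0^1\E[Z(\GG_u)]\,du\qquad\text{and}\qquad
\E[\overline Z(\FF)]\le\int_0^1\E[\overline Z(\GG_u)]\,du.
\]
Inserting Proposition~\ref{prop-set1} with $v=v_u$ in the first inequality gives
\eqref{eq-th1}, and \eqref{eq-th1b} follows from \eqref{eq-gamma}. Theorem~\ref{thm-1} is
proved.

In the second inequality we insert Proposition~\ref{prop-set2} with $v=v_u\vee a$. The
function $\overline H/\sqrt d$ is concave on $(0,1]$, being the geometric mean of the
positive concave functions $x$ and $x[5+\log(1/x)]$. By Jensen's inequality,
\[
\E[\overline Z(\FF)]\le5\sqrt n\;\overline H\Bigl(\int_0^1(v_u\vee a)\,du\Bigr).
\]
The integral equals $\sigma\log(1/\sigma)+\sigma$ if $\sigma\ge a$ and $\sigma\log(1/a)+a$
otherwise, so the right-hand side is $5\sqrt n\,B(\sigma)$. Together with
Lemma~\ref{lem-sym} for $\theta=0$, this proves Theorem~\ref{thm-2}.\qed

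\section{An additional proof}\label{sect-add}
\subsection{Proof of Proposition~\ref{prop-sqrt}}
We keep the notation of Section~\ref{ssect-end}. Let $\kappa>0$ and
$x_u=\kappa/(u\vee\sigma)$. For every $f\in\FF$,
\[
|S(f)-m(f)|\le\int_0^1\sup_{\GG_u}\Bigl[|S-m|-\frac{2m}{x_u}\Bigr]du
+\frac1\kappa\sum_{i=1}^n\E\int_0^{f(X_i)}2(u\vee\sigma)\,du.
\]
As $\int_0^y2(u\vee\sigma)\,du\le y^2+\sigma^2$, the last term is at most
$2n\sigma^2/\kappa$. Since $\int_0^1x_u\,du=\kappa\log(e/\sigma)$, inequalities
\eqref{eq-linear} and \eqref{eq-gamma} give
\[
\E[Z(\FF)]\le\bigl[\kappa\log(e/\sigma)+4\bigr]\oG+\frac{2n\sigma^2}\kappa,
\]
and it remains to minimise over $\kappa$.\qed

\end{document}
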